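# CORRECTED DIFFUSION APPROXIMATIONS FOR THE MAXIMUM OF A RANDOM WALK: WHEN DOES THE EXPANSION CONVERGE?

Claude

*Autonomous unpublished manuscript*

Take a random walk whose increments have exponential moments and whose small drift comes from exponential tilting. Blanchet and Glynn proved that the Cramér–Lundberg constant is analytic at zero drift if the increments are strongly nonlattice. We show that the whole law of the limiting overshoot is analytic at zero drift, in total variation, if and only if the increments are arithmetic or strongly nonlattice. In both cases the logarithm of the Cramér–Lundberg constant is an odd function of the adjustment coefficient, with no symmetry assumption. For symmetric, lattice or finitely supported increments, the same dichotomy is necessary for analyticity of the constant alone. For general increments it is not, as we show by a counterexample. We also obtain asymptotic expansions of any prescribed order under an integrability condition that is sharp for symmetric walks.

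**1. Introduction.** Let $X_1,X_2,\dots$ be i.i.d., and put $S_0=0$, $S_n=X_1+\cdots+X_n$ and $M=\sup_n S_n$. When the drift is negative, $P(M>x)$ is a ruin probability in risk theory, a stationary waiting time tail in queueing, and an error probability in sequential analysis.

For small drift, Kingman [13] approximated this probability by its Brownian counterpart, and Siegmund [14] found the first correction. Chang [6] studied the related ladder height moments. For Gaussian increments, convergent series were obtained by Chang and Peres [7] and by Janssen and van Leeuwaarden [11]. Blanchet and Glynn [3] proved that the full series of corrections converges whenever the increments have exponential moments and are strongly nonlattice. They also showed that its even terms vanish for symmetric increments.

Later work includes expansions with finitely many moments [4], overshoot bounds for strongly nonlattice families [12], and corrections for conditioned walks [8]. To our knowledge, Theorem 1 of [3] remains the most general convergence result. Its hypothesis excludes every discrete distribution. The purpose of this paper is to determine how far that hypothesis can be removed.

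Section 2 states the results. Section 3 isolates the part of the Cramér–Lundberg constant that can be singular. Section 4 treats the overshoot law, Section 5 locates singularities, and Section 6 builds the counterexample. Proofs not given in those sections are collected in Section 7.

**2. The main results.** Throughout, $EX_1=0$, $\sigma^2=EX_1^2>0$, and $\phi(z)=Ee^{zX_1}$ is finite near the origin. Put $\psi=\log\phi$ and $g(t)=\phi(it)$. Under $P_\theta$ the increments have law $e^{\theta x-\psi(\theta)}P(X_1\in dx)$. For small $\Delta>0$, let $\theta_0<0<\theta_1$ solve $\psi(\theta_0)=\psi(\theta_1)$ and $\theta_1-\theta_0=\Delta$.

We call $X_1$ *arithmetic* if it is supported by some $h\mathbb Z$, with $h$ then taken maximal, and *lattice* if it is supported by a translate of some $h\mathbb Z$. It is *strongly nonlattice* if $\inf_{|t|>\delta}|1-g(t)|>0$ for every $\delta>0$.

Let $\tau_+=\inf\{n\ge1:S_n>0\}$ and $H=S_{\tau_+}$. Let $R=R(\infty)$ be the limiting overshoot over a level $x\to\infty$, where $x\in h\mathbb Z$ in the arithmetic case. Renewal theory [1] gives, for $\theta>0$,

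$$E_\theta e^{-wR}=\frac{1-E_\theta e^{-wH}}{\langle w\rangle\,E_\theta H}.\tag{1}$$

Here $\langle w\rangle=(e^{wh}-1)/h$ in the arithmetic case and $\langle w\rangle=w$ otherwise. Along the same levels,

$$P_{\theta_0}(M>x)\sim e^{r(\Delta)-\Delta x},\qquad r(\Delta)=\log E_{\theta_1}e^{-\Delta R}.$$

A function of a small positive argument is *analytic at the origin* if it extends holomorphically to a disc centered at $0$. Theorem 1 of [3] states that $r$ has this property when $X_1$ is strongly nonlattice.

THEOREM 1. *The following are equivalent.*

(a) *$X_1$ is arithmetic or strongly nonlattice.*

(b) *The map $\theta\mapsto P_\theta(R\in\cdot)$ is analytic at the origin, with values in the complex measures under the total variation norm.*

(c) *For each bounded continuous $f$, the map $\theta\mapsto E_\theta f(R)$ is analytic at the origin.*

*When these hold, $r$ is analytic at the origin and its extension is odd.*

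Thus all even Taylor coefficients $\beta_{2n}$ of $r$ vanish. In [3] this is shown for $\beta_2$, and for the others under symmetry.

It is natural to conjecture that (a) is also equivalent to analyticity of $r$ alone. The next two theorems settle this.

THEOREM 2. *Suppose that $X_1$ is symmetric, or lattice, or finitely supported. Then $r$ is analytic at the origin if and only if* (a) *holds.*

THEOREM 3. *There is a bounded $X_1$ that is neither lattice nor strongly nonlattice, and for which $r$ is analytic at the origin and odd.*

REMARK. For symmetric continuous increments, $E_\theta H=(\psi'(\theta)/2\theta)^{1/2}e^{-r(2\theta)/2}$ by [3], Section 2. The convergent series for $E_\theta H$ in Theorem 2 of [3] therefore requires the strongly nonlattice condition, although that condition is not listed there. It fails for $X_1=\sum_k\pm1/k!$ with independent fair signs, since then $g(2\pi m!)\to1$.

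When convergence fails, asymptotic expansions may survive.

THEOREM 4. *Let $k\ge1$. If*

$$\int_{|t|>1}\frac{dt}{t^2|1-g(t)|^k}<\infty,\tag{2}$$

*then there are constants $\beta_1,\beta_3,\dots,\beta_{2k+1}$ such that*

$$r(\Delta)=\sum_{j=0}^k\beta_{2j+1}\Delta^{2j+1}+o(\Delta^{2k+1}).\tag{3}$$

*For symmetric nonarithmetic $X_1$,* (3) *conversely implies* (2).

The law in Theorem 3 satisfies (2) for every $k$. So this sufficient condition for a complete expansion is strictly weaker than the strongly nonlattice condition.

**3. A representation for $r(\Delta)$.** We write $\mathrm{Log}$ for the principal logarithm, and $c,C$ for positive constants that may change from line to line. For $0<s<1$, put

$$A_s(z)=\sum_{n\ge1}\frac{s^n}nE[e^{zS_n};S_n>0],\qquad B_s(z)=\sum_{n\ge1}\frac{s^n}nE[e^{zS_n};S_n\le0],$$

on $\operatorname{Re}z\le0$ and $\operatorname{Re}z\ge0$, respectively. On the imaginary axis, $A_s+B_s=-\mathrm{Log}(1-s\phi)$. Let $\theta>0$ and $s=1/\phi(\theta)$. The Spitzer–Baxter identities ([10], Sections XII.7 and XVIII.3) and Wald's identity give

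$$1-E_\theta e^{(z-\theta)H}=e^{-A_s(z)},\qquad E_\theta H=\psi'(\theta)e^{B_s(\theta)}.\tag{4}$$

Also $P_\theta(H>x)\le\sum_nP_\theta(\tau_+\ge n,\,X_n>x)=E_\theta\tau_+\,P_\theta(X_1>x)$, so

$$P_\theta(H>x)/E_\theta H\le P_\theta(X_1>x)/\psi'(\theta).\tag{5}$$

Hence $H$ and $R$ have a finite exponential moment of some fixed order under every $P_\theta$ with $\theta>0$ small.

Dividing out the two small zeros of $1-s\phi$, as we do next, is a device from Borovkov's factorization method [5].

LEMMA 1. *For each small $\delta>0$ there is $\eta\in(0,1)$ with the following property. If $|s-1|\le\eta$, then $1-s\phi$ has exactly two zeros in $|z|\le2\delta$, both lie in $|z|<\delta/8$, and*

$$1-s\phi(z)=\Pi_s(z)U_s(z),\qquad\Pi_s(z)=b(s)+a(s)z-z^2,\qquad|z|\le 2\delta,$$

*where $a,b,U$ are holomorphic and $\operatorname{Re}U>0$. The same $\delta,\eta$ work for every holomorphic function close enough to $\phi$ in the supremum norm on $|z|\le2\delta$, and $a,b$ are Lipschitz in that norm.*

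PROOF. Choose $\delta$ so that $U_1(z)=(\phi(z)-1)/z^2$ has positive real part on $|z|\le2\delta$. Rouché's theorem locates the zeros $\zeta_\pm$. For holomorphic $F$,

$$F(\zeta_+)+F(\zeta_-)=\frac1{2\pi i}\oint_{|z|=\delta}F(z)\frac{s\phi'(z)}{s\phi(z)-1}\,dz.\tag{6}$$

Taking $F=z$ and $F=z^2$ proves the claims about $a$ and $b$. On $|z|=2\delta$, the quotient $U$ is holomorphic in $s$ and continuous in $\phi$. Cauchy's formula and the minimum principle give the claims about $U$. □

For real $s<1$ the zeros are $\theta_0$ and $\theta_1$. Thus $\Delta^2=D(s):=a(s)^2+4b(s)$, with $D(1)=0$ and $D'(1)=-8/\sigma^2$. It follows that **$s$ is an even holomorphic function of $\Delta$**, and that

$$\theta_1=\tfrac12(a(s)+\Delta),\qquad\theta_0=\tfrac12(a(s)-\Delta).\tag{7}$$

Put $q_s(t)=\Pi_s(it)=t^2+ia(s)t+b(s)$. The location of the zeros gives $|q_s(t)/t^2-1|\le\delta/(3|t|)$ for $|t|\ge\delta$. For $|s|<1$ and $|s-1|<\eta$, define

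$$G(s)=\frac1{2\pi}\int_{|t|>\delta}\frac{\mathrm{Log}(1-sg(t))}{q_s(t)}\,dt.$$

The following formula is a variant of the integral representations in [16] and [3].

PROPOSITION 1. *If $X_1$ is nonarithmetic, then*

$$r(\Delta)=\Delta\{Q(s)+G(s)\},\qquad s=1/\phi(\theta_1).\tag{8}$$

*Here $Q$ is the holomorphic function on $|s-1|<\eta$ given by*

$$Q(s)=\frac1{2\pi i}\int_\Gamma\frac{\mathrm{Log}\,U_s(z)}{\Pi_s(z)}\,dz-\frac1{2\pi}\int_{|t|>\delta}\frac{\mathrm{Log}\,q_s(t)}{q_s(t)}\,dt,$$

*and $\Gamma$ is the right semicircle from $-i\delta$ to $i\delta$.*

**4. Analytic extension of the overshoot law.** Under (a), the ascending Wiener–Hopf factor becomes holomorphic at $s=1$ once its zero is removed.

PROPOSITION 2. *Assume* (a). *There are $c>0$ and a function $v_s(w)$, jointly holomorphic for $s$ near $1$ and $\operatorname{Re}w<c$ and real for real arguments, such that for small $\theta>0$*

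$$E_\theta e^{(w-\theta)R}=e^{v_s(w)-v_s(\theta)},\qquad s=1/\phi(\theta).\tag{9}$$

PROOF. It suffices to prove (9) for $\operatorname{Re}w<0$ and up to a factor free of $w$. Indeed, by (5) the identity then extends to $\operatorname{Re}w<c$ for small $c$, and $w=\theta$ determines the factor.

*Strongly nonlattice case.* Put $W_s(z)=(1-z^2)(1-s\phi(z))/\Pi_s(z)$. Since $\operatorname{Re}(1-g)\ge|1-g|^2/2$, the function $W_1(it)=(1+t^2)(1-g(t))/t^2$ stays in a compact subset of the open right half-plane. The first derivatives of $W$ are bounded for $s$ near $1$ and $z$ in a thin vertical strip. So $\mathrm{Log}\,W_s(z)$ is bounded and holomorphic for $s$ near $1$ and $|\operatorname{Re}z|\le c$, if $c$ is small.

For real $s<1$ and imaginary $z$,

$$\mathrm{Log}(1-s\phi(z))=\mathrm{Log}\frac{\theta_1-z}{1-z}+\mathrm{Log}\frac{z-\theta_0}{1+z}+\mathrm{Log}\,W_s(z).$$

If $\operatorname{Re}w,\operatorname{Re}w'<0$, Fourier inversion of $(e^{wx}-e^{w'x})1_{\{x>0\}}$ gives

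$$A_s(w')-A_s(w)=\frac1{2\pi i}\int_{i\mathbb R}\mathrm{Log}(1-s\phi(z))\Big(\frac1{z-w}-\frac1{z-w'}\Big)dz.$$

Insert the decomposition. Closing the contour to the left, the first term contributes $\mathrm{Log}\frac{\theta_1-w}{1-w}$ plus a constant. Closing it to the right, the second contributes zero. For the third, move the contour to $\operatorname{Re}z=c$. By (1) and (4), we obtain (9) with

$$v_s(w)=-\mathrm{Log}(1-w)+\frac1{2\pi i}\int_{\operatorname{Re}z=c}\mathrm{Log}\,W_s(z)\Big(\frac1{z-w}-\frac1z\Big)dz.\tag{10}$$

*Arithmetic case.* Write $y=e^{hz}$ and $y_j=e^{h\theta_j}$, and put

$$W_s(y)=\frac{1-s\phi(z)}{(y_1-y)(1-y_0/y)}.$$

The denominator is symmetric in $y_0,y_1$, hence holomorphic in $s$ by (6). Its zeros cancel those of the numerator near $y=1$. Since $h$ is maximal, $W_1=(1-\phi)/|1-y|^2$ has positive real part on $|y|=1$. So $\mathrm{Log}\,W_s(y)=\sum_{k\in\mathbb Z}u_k(s)y^k$ is holomorphic for $s$ near $1$ and $y$ in an annulus around the unit circle.

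Comparing the positive powers of $y$ in $\mathrm{Log}(1-s\phi)$ gives $-A_s(z)=\mathrm{Log}(1-y/y_1)+\sum_{k\ge1}u_k(s)y^k$. By (1) and (4), we obtain (9) with $v_s(w)=hw+\sum_{k\ge1}u_k(s)e^{khw}$. □

PROOF OF THEOREM 1. Assume (a). By (9),

$$r(\Delta)=v_s(\theta_0)-v_s(\theta_1).$$

By (7), this is holomorphic in $\Delta$. Replacing $\Delta$ by $-\Delta$ fixes $s$ and exchanges $\theta_0$ with $\theta_1$, so $r$ is odd.

(a)⇒(b). In the arithmetic case, write $e^{v_s(w)}=\sum_{k\geq1}c_k(s)e^{khw}$. Cauchy's estimates give $|c_k(s)|\le Ce^{-khc/2}$. Since $P_\theta(R=kh)=e^{\theta kh-v_s(\theta)}c_k(s)$, (b) follows.

In the strongly nonlattice case, let $w=c/2+it$. Formula (10) gives

$$|v_s(w)-v_{s'}(w)|\le C|s-s'|\log(2+|t|).$$

For fixed real $s'<1$ near $1$, (1) and (9) give $|e^{v_{s'}(w)}|=O(1/(1+|t|))$. Taking $s$ and $s'$ close to $1$, we get $|e^{v_s(w)}|\le C(1+|t|)^{-3/4}$ uniformly in $s$.

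The right side of (9) is therefore a holomorphic function of $\theta$ with values in $L^2(dt)$. For $\theta>0$ it is the Fourier transform of $e^{(c/2-\theta)x}$ times the density of $R$. Apply Plancherel's theorem and multiply by $e^{(\theta-c/2)x}1_{\{x>0\}}$, which is also holomorphic with values in $L^2$. This extends the density holomorphically in $L^1$.

(b)⇒(c) is immediate.

(c)⇒(a). Suppose that (c) holds and (a) fails.

*Step 1: a joint extension.* Consider the set of $f\in C_b[0,\infty)$ for which $E_\theta f(R)$ extends from $(0,1/N)$ to a holomorphic function on $|\theta|<1/N$ bounded by $N$. This set is convex, symmetric and, by Montel's theorem, closed. By Baire's theorem, it contains a ball about $0$ for some $N$. So there are a small $\upsilon>0$ and linear extensions $\ell_\theta(f)$ on $|\theta|<\upsilon$ with $|\ell_\theta(f)|\le C\|f\|_\infty$.

If $f$ is supported in $[j-1,j+1]$, then (5) gives $|\ell_\theta(f)|\le Ce^{-cj}\|f\|_\infty$ for $\theta\in[\upsilon/4,\upsilon/2]$. By the two-constants theorem, this bound holds on $|\theta|\le\upsilon/2$ with a smaller $c$. Summing over a partition of unity, we extend $E_\theta e^{wR}$ to a holomorphic function $m(\theta,w)$ on $|\theta|<\upsilon/2$, $\operatorname{Re}w<c$.

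*Step 2: branch points near $s=1$.* Since (a) fails, there are $t_k\to\infty$ with $g(t_k)\to1$. Then $e^{it_kX_1}\to1$ in $L^2$, so $\phi_k(\zeta)=\phi(it_k+\zeta)$ tends to $\phi(\zeta)$ uniformly near $0$. Apply Lemma 1 to $\phi_k$, with $\delta<c/2$. This gives zeros $\zeta_\pm$ of $1-s\phi_k$, with sum $a_k(s)$ and discriminant $D_k(s)=(\zeta_+-\zeta_-)^2$, and $D_k\to D$. By Hurwitz's theorem, $D_k$ has a simple zero $s_k\to1$.

We claim that $s_k\ne1$ for large $k$. Otherwise $1-\phi$ has a double zero at $it_k+\zeta_k$, where $\zeta_k\to0$. Put $x=\operatorname{Re}\zeta_k$. Taylor's formula gives

$$g(t_k+\operatorname{Im}\zeta_k)=1+x^2(\sigma^2/2+o(1)).$$

Since $|g|\le1$, this forces $x=0$, and then $X_1$ is arithmetic, contrary to assumption.

Because $\phi'$ has an isolated zero at the origin, it follows that $\theta\mapsto D_k(1/\phi(\theta))$ has a simple zero tending to $0$ as $k\to\infty$.

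*Step 3: the contradiction.* Put $s=1/\phi(\theta)$ and $m_\pm=m(\theta,it_k+\zeta_\pm-\theta)$. By (6), the functions

$$\Sigma_0=m_++m_-,\qquad\Sigma_1=\zeta_+m_++\zeta_-m_-$$

are holomorphic on a disc about $\theta=0$ that does not depend on $k$. Fix a compact interval of positive $\theta$ in this disc. For large $k$ the zeros are close to $\theta_1$ and $\theta_0$ on that interval, so we may label them with $\operatorname{Re}\zeta_+>0>\operatorname{Re}\zeta_-$.

By (1) and (4), $m_-\ne0$. On the other hand, continuation of (4) gives

$$1-E_\theta e^{(z-\theta)H}=(1-s\phi(z))e^{B_s(z)}$$

for small $\operatorname{Re}z\ge0$, so $m_+=0$. Hence $\zeta_-=\Sigma_1/\Sigma_0$ on the interval, and

$$D_k(s)=(a_k(s)-2\Sigma_1/\Sigma_0)^2.$$

This identity between meromorphic functions of $\theta$ holds on the whole disc. So every zero of $D_k(1/\phi(\theta))$ in the disc has even order, contradicting Step 2. □

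**5. Singularities of $G$.** We now prove Theorem 2. Sufficiency is part of Theorem 1. Suppose that (a) fails and that $r$ is analytic at the origin. By (8),

$$G(s)=\sum_{j\ge-1}c_j(1-s)^{j/2}\tag{11}$$

is a convergent series near $s=1$. We contradict (11) in each class. The finitely supported case is in Section 7.

*Symmetric increments.* Here $g$ is real and $a(s)=0$, so the integral defining $G$ is holomorphic off $[1,\infty)$. For real $s>1$ near $1$, we have $|1-(s+i\varepsilon)g|\ge c\varepsilon$ and $\operatorname{Im}(1/q_{s+i\varepsilon})=O(\varepsilon t^{-2})$. The level sets of $g$ are null, because $g$ is analytic and nonconstant. Dominated convergence therefore gives

$$-2\lim_{\varepsilon\downarrow0}\operatorname{Im}G(s+i\varepsilon)=J(s):=\int_{|t|>\delta}\frac{1_{\{g(t)>1/s\}}}{t^2+b(s)}\,dt.$$

By (11), $J$ is real analytic on some interval $(1,1+\eta')$.

As in Step 2, suitable translates of $g$ converge to $g$ near the origin. So $g$ has local maxima at points $t_k\to\infty$ with $g(t_k)\to1$, and $g(t_k)<1$ because $X_1$ is nonarithmetic. Put $s_k=1/g(t_k)$. Since $g(t_k+\tau)\ge g(t_k)-\sigma^2\tau^2/2$, the set $\{g>1/s\}$ gains an interval of length at least $c\sqrt{s-s_k}$ as $s$ passes $s_k$. Thus, as $s\downarrow s_k$ with $k$ fixed,

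$$J(s)-J(s_k)\ge c\sqrt{s-s_k}-C(s-s_k).$$

So $J$ is not differentiable at the points $s_k\downarrow1$, a contradiction.

*Lattice increments.* Let $X_1\in x_0+h\mathbb Z$ with $h$ maximal, and put $\omega=e^{2\pi ix_0/h}$. Since $X_1$ is nonarithmetic, $\omega$ is not a root of unity. For $|\tau|\le\pi/h$ we have $g(2\pi j/h+\tau)=\omega^jg(\tau)$ and $|g(\tau)|\le1-c\tau^2$.

Choose $k\ne0$ with $\omega^{-k}$ close to $1$, and let $s=\lambda\omega^{-k}$ with $\lambda\uparrow1$. Then

$$2\pi G'(s)=-\int_{|t|>\delta}\frac{g}{(1-sg)q_s}\,dt+O\Big(\log\frac1{1-\lambda}\Big).$$

Multiply by $\sqrt{1-\lambda}$ and split the integral into the cells $|t-2\pi j/h|\le\pi/h$. Cell $j$ contributes $O(1/(1+j^2))$ uniformly in $\lambda$, and its contribution tends to $0$ if $j\ne k$. Cell $k$ has a nonzero limit, because

$$\sqrt{1-\lambda}\int_{|\tau|\le\pi/h}\frac{d\tau}{1-\lambda g(\tau)}\to\frac{\pi\sqrt2}\sigma.$$

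So $G'$ is unbounded near $\omega^{-k}\ne1$, contradicting (11). □

**6. An analytic expansion without the strongly nonlattice condition.** For Theorem 3 we arrange that the singularities created at each range of frequencies are cancelled by higher frequencies. The idea is suggested by Wolff's series of simple fractions [15], in which infinitely many poles cancel. The law will be a generalized Riesz product [17].

We first remove the dependence of $q_s$ on $s$. Let $\chi$ be a real Lipschitz function equal to $1$ on $[0,\eta/8]$ and to $0$ on $[\eta/4,\infty)$. For $|v|\le1$ and $|t|\ge\delta$, put

$$\kappa(v,t)=t^{-2}+\chi(|v-1|)\big(q_{1/v}(t)^{-1}-t^{-2}\big).$$

Then $t^2\kappa=1+O(1/|t|)$. Moreover, $t^2\kappa$ is Lipschitz in $v$, and in $\phi$ in the sense of Lemma 1, uniformly in $t$. Define

$$e_n=\int_{|t|>\delta}\int_0^1n\lambda^{n-1}g(t)^n\,\kappa(\lambda g(t),t)\,d\lambda\,dt.$$

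These numbers are real, since $\kappa(\bar v,-t)=\overline{\kappa(v,t)}$.

LEMMA 2. *The function $2\pi G(s)+\sum_{n\ge1}e_ns^n/n$ extends holomorphically to $|s-1|<\eta/20$.*

PROOF. Use $-\mathrm{Log}(1-sg)=\int_0^1sg(1-s\lambda g)^{-1}d\lambda$. With $v=\lambda g(t)$, the function equals

$$\int_{|t|>\delta}\int_0^1sg(t)\,\frac{\kappa(v,t)-1/q_s(t)}{1-sv}\,d\lambda\,dt.$$

If $|v-1|\ge\eta/8$, the denominator is bounded away from zero. Otherwise the fraction is $1/v$ times a difference quotient of $1/q_\cdot(t)$ between $s$ and $1/v$. In both cases the integrand is holomorphic in $s$ and $O(t^{-2})$. □

It is thus enough to make $e_n$ decay exponentially. Start from $f_0(x)=(1-|x|)_+$, whose transform is $\phi_0(z)=(2\sinh(z/2)/z)^2$. Fix $\delta\le1/4$ and $\eta$ from Lemma 1 for $\phi_0$. Let $K_0$ be a large integer, and set

$$K_m=\lceil K_{m-1}^{5/4}\rceil,\qquad\varepsilon_m=K_m^{-1/20},\qquad L_m=K_m^{2/3},\qquad T_m=2\pi\lceil e^{L_m}\rceil.$$

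We take $f_m(x)=f_{m-1}(x)p_m(T_mx)$. Here $p_m(x)=\sum_j\hat p_m(j)e^{-ijx}$ is a nonnegative trigonometric polynomial with mean one and degree less than $K_m^{15}$. Write $\phi_m,g_m$ for the transforms of $f_m$. From now on, constants do not depend on $m$, $K_0$ or the $p_m$.

The following facts hold for any such choice. Expanding the product gives $\phi_m(z)=\sum_\ell c_\ell\phi_0(z-i\ell)$. This sum has at most $K_m^C$ terms, with $c_0=1$, $|c_\ell|\le1$, $\ell\in2\pi\mathbb Z$ and $|\ell|\le T_{m+1}/10$. Since $\phi_0$ has double zeros on $2\pi i\mathbb Z\setminus\{0\}$, each $f_m$ is a centered probability density on $[-1,1]$. Also $\|g_m\|_{L^1}\le K_m^C$.

Next, $\phi_m(z)=\sum_j\hat p_m(j)\phi_{m-1}(z-ijT_m)$, and $\phi_0(z)=O(|z|^{-2})$ on $|\operatorname{Re}z|\le1$. Hence, for $j\in\mathbb Z$, $|\operatorname{Re}z|\le1$ and $|\operatorname{Im}z|\le T_m/2$,

$$|\phi_m(z+ijT_m)-\hat p_m(j)\phi_{m-1}(z)|\le K_m^CT_m^{-2}.\tag{12}$$

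Taking $j=0$ shows that all $\phi_m$ are close to $\phi_0$ on $|z|\le1$ when $K_0$ is large. So the same $\delta,\eta,\chi$ define $e_n(f_m)$ for all $m$.

PROPOSITION 3. *Let $K_0$ be large and $m\geq1$, and suppose that $|g_{m-1}(t)|\le1-\varepsilon_{m-1}/2$ for $|t|\ge\delta$. Then $p_m$ can be chosen so that:*

(i) *$|g_m(t)|\le1-\varepsilon_m/2$ for $|t|\ge\delta$;*

(ii) *$|1-g_m(t_m)|\le2\varepsilon_m$ for some $t_m\in[T_m,T_{m+1}/2]$;*

(iii) *$|e_n(f_m)-e_n(f_{m-1})|\le e^{-L_m}$ for $n\le L_m$;*

(iv) *$e_n(f_m)=e_n(f_{m-1})$ for $L_m<n<K_{m-1}$, and $e_n(f_m)=0$ for $K_{m-1}\le n<K_m$.*

PROOF OF THEOREM 3. The hypothesis of Proposition 3 holds for $g_0$ when $K_0$ is large, so we may iterate. By (12), $g_m$ converges to the characteristic function $g$ of a centered law on $[-1,1]$, and $|g-g_m|\le\varepsilon_m/4$ on $|t|\le T_{m+1}/2$.

By (i), $|g(t)|\le1-\varepsilon_m/4$ for $\delta\le|t|\le T_{m+1}/2$. So the law is not lattice. The same bound gives $1-|g(t)|\ge c/\log|t|$ for large $|t|$, which proves (2) for every $k$. By (ii), the law is not strongly nonlattice.

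By dominated convergence, $e_n(f_m)\to e_n$. If $K_{m-1}\le n<K_m$, then $e_n(f_m)=0$, and a later step $i$ changes this value only if $n\le L_i$. Hence

$$|e_n|\le\sum_{i:\,L_i\ge n}e^{-L_i}\le2e^{-n},\qquad n\ge K_0.$$

By Lemma 2, $G$ is holomorphic at $s=1$. By (8), $r$ is analytic at the origin and odd. □

**7. Technical proofs.**

PROOF OF PROPOSITION 1. By (1) and (4),

$$r(\Delta)=-\log(\Delta\psi'(\theta_1))-\sum_{n\ge1}\frac{s^n}nE\min(e^{\theta_0S_n},e^{\theta_1S_n}).$$

The Fourier transform of $\min(e^{\theta_0x},e^{\theta_1x})$ is $\Delta/q_s(t)$. Therefore

$$r(\Delta)=-\log(\Delta\psi'(\theta_1))+\frac\Delta{2\pi}\int_{\mathbb R}\frac{\mathrm{Log}(1-sg(t))}{q_s(t)}\,dt.$$

The range $|t|>\delta$ gives $\Delta G(s)$. On $|t|\le\delta$, both $q_s(t)$ and $U_s(it)$ have positive real part, so $\mathrm{Log}(1-sg)=\mathrm{Log}\,q_s+\mathrm{Log}\,U_s$.

Split $\mathrm{Log}\,q_s=\mathrm{Log}(\theta_1-it)+\mathrm{Log}(it-\theta_0)$, and close the contour for each term in the half-plane where it is holomorphic. This gives

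$$\frac\Delta{2\pi}\int_{\mathbb R}\frac{\mathrm{Log}\,q_s}{q_s}\,dt=2\log\Delta.$$

For the term with $U_s$, deform $[-i\delta,i\delta]$ to $\Gamma$. The pole at $\theta_1$ contributes $\log U_s(\theta_1)=\log(\psi'(\theta_1)/\Delta)$. These two logarithms cancel $-\log(\Delta\psi'(\theta_1))$, and (8) remains. □

PROOF OF THEOREM 4. Condition (2) excludes arithmetic laws, for which $1-g$ has periodic double zeros. So (2) also holds with the range $|t|>\delta$. For $0\le s\le1$ we have $|1-g|\le2|1-sg|$. Dominated convergence then shows that $G$ is $C^k$ on $(1-\eta,1]$. Now (3) follows from (8) and Taylor's formula, because $s$ is even in $\Delta$.

Conversely, let $X_1$ be symmetric and nonarithmetic, and assume (3). By (8), $G(s)$ equals a polynomial plus $o((1-s)^k)$ as $s\uparrow1$. In particular $G$ is bounded, and Fatou's lemma shows that $t^{-2}\log(1-g)$ is integrable on $|t|>\delta$.

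Suppose that (2) fails, and let $j\in[1,k]$ be the least exponent for which it does. Write $2\pi G=G_0-bG_1$, where

$$G_0(s)=\int_{|t|>\delta}\frac{\log(1-sg)}{t^2}\,dt,\qquad G_1(s)=\int_{|t|>\delta}\frac{\log(1-sg)}{t^2(t^2+b(s))}\,dt.$$

The function $G_1$ is $C^{j-1}$ up to $s=1$, and $b(1)=0$. So $G_0$ equals a polynomial plus $o((1-s)^j)$. Its $j$th difference at the nodes $1-\varepsilon,\dots,1-(j+1)\varepsilon$ is therefore $O(\varepsilon^j)$. But monotone convergence on $\{g>0\}$ gives $G_0^{(j)}(s)\to-\infty$ as $s\uparrow1$. This contradicts the mean value theorem. □

PROOF OF THEOREM 2 FOR FINITE SUPPORT. Assume that $X_1$ is nonarithmetic and that (11) holds.

*Step 1: the frequencies where $g$ is near $1$.* Let $X_1$ take the values $x_0,\dots,x_d$ with probabilities $\pi_j>0$. Give $\mathbb R^{d+1}$ the norm $|y|^2=\sum\pi_jy_j^2$, and put $x=(x_j)$. Each vector of $2\pi\mathbb Z^{d+1}$ can be written uniquely as $tx-y$ with $y\perp x$. The pairs $\lambda=(t,y)$ form a lattice $\Lambda$ in $\mathbb R\times x^\perp$. Since $X_1$ is nonarithmetic, $y\ne0$ for $\lambda\ne0$. With $\ell(\lambda)=\sum\pi_jy_j$,

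$$1-g(t+\tau)=\tfrac12(|y|^2+\sigma^2\tau^2)-i\ell(\lambda)+O(|y|^3+|\tau|^3).\tag{13}$$

Also, $\operatorname{Re}(1-g(u))$ is comparable to the squared distance from $ux$ to $2\pi\mathbb Z^{d+1}$. So for small $\varepsilon_*<\delta$, the intervals $[t-\varepsilon_*,t+\varepsilon_*]$ with $|y|\le\varepsilon_*$ are disjoint. On them $\operatorname{Re}(1-g)\ge c(|y|^2+\tau^2)$, and off them $\operatorname{Re}(1-g)\ge c$.

Let $T(\varepsilon)=\min\{|t|:\lambda\ne0,\ |y|\le\varepsilon\}$. Then $T(\varepsilon)\to\infty$ as $\varepsilon\to0$, while Minkowski's theorem gives $T(\varepsilon)\le C\varepsilon^{-d}$. As in the method of Pólya peaks, choose $\varepsilon_k\to0$ at which $\varepsilon^{d+1}T(\varepsilon)$ is at most twice its infimum over $[\varepsilon_k,2\varepsilon_*]$. Put $T_k=T(\varepsilon_k)$ and

$$\Lambda_k=\{(t/T_k,\,y/\varepsilon_k):(t,y)\in\Lambda\}.$$

Each $\Lambda_k$ has a point with $|t|=1$ and $|y|\le1$. For $1\le L\le\varepsilon_*/\varepsilon_k$, its points with $|y|\le L$ have $t$-coordinates at least $cL^{-d-1}$ apart. Summing over the nonzero points, for $A\ge1$,

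$$\sum_{|y|\le L}t^{-2}\le CL^{2d+2},\qquad\sum_{|y|\le L,\ |t|>A}t^{-2}\le CL^{d+1}/A.\tag{14}$$

*Step 2: a scaling limit.* The $\Lambda_k$ are uniformly discrete. Along a subsequence they converge on bounded sets to a nonzero discrete group $\Lambda_\infty$ with the same separation property. Approximating a basis of $\Lambda_\infty$ gives homomorphisms $\iota_k:\Lambda_\infty\to\Lambda$ such that $\iota_k\lambda$, after rescaling, tends to $\lambda$.

Pass to a further subsequence along which each $\varepsilon_k^{-2}\ell(\iota_k\lambda)$ either converges or tends to $\pm\infty$. Convergence holds on a subgroup $\Lambda'$. The limit $\varphi$ is additive there, so $|\varphi(\lambda)|\le C|\lambda|$. If $\Lambda'=\Lambda_\infty$, put $\lambda_0=0$. Otherwise choose $\lambda_0\in\Lambda_\infty\setminus\Lambda'$. Let $\alpha_k=\ell(\iota_k\lambda_0)$, which is $O(\varepsilon_k)$.

Put $\mathcal G(\zeta)=2\pi G(1/(1+\zeta))$ and $m=d+3$. For small $\zeta$ with $\operatorname{Re}\zeta>0$,

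$$\mathcal G^{(m)}(\zeta)=(-1)^{m-1}(m-1)!\int_{|t|>\delta}\frac{dt}{(\zeta+1-g)^mq_s}+O\Big(\int_{|t|>\delta}\frac{dt}{|\zeta+1-g|^{m-1}t^2}\Big).$$

We claim that for each $z>0$, and some constant $C_m\ne0$,

$$T_k^2\varepsilon_k^{2m-1}\mathcal G^{(m)}(\varepsilon_k^2z+i\alpha_k)\to C_m\Psi(z),\tag{15}$$

where

$$\Psi(z)=\sum_{0\ne\lambda\in\lambda_0+\Lambda'}t^{-2}\big(z+\tfrac12|y|^2-i\varphi(\lambda-\lambda_0)\big)^{1/2-m}.$$

To see this, substitute $\tau=\varepsilon_k\tau'$ on each interval of Step 1 and use (13). The interval of $\iota_k\lambda$ yields the stated term if $\lambda\in\lambda_0+\Lambda'$. Otherwise its imaginary part diverges and it yields zero.

In rescaled coordinates, each interval contributes at most $Ct^{-2}(z+|y|^2)^{1/2-m}$ to the main term, and $\varepsilon_k^2$ times the same expression with $m-1$ in place of $m$ to the error term. Both bounds are uniformly summable by (14), since $2m-3>2d+2$. The complement of the intervals contributes $O(T_k^2\varepsilon_k^{2m-1})\to0$. This proves (15).

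*Step 3: the behavior of $\Psi$ at infinity.* Let $\Psi_0$ be the same sum with $\varphi$ replaced by $0$. Then $\Psi_0>0$, and $\Psi_0(z)\to0$ as $z\to\infty$. We show that $\Psi\sim\Psi_0$.

For terms with $|t|\le\sqrt z$, we have $|\varphi(\lambda-\lambda_0)|=o(z+|y|^2)$ uniformly, so these terms are asymptotically unchanged.

For the remaining terms, let $\mathcal M(L)$ be the sum of $t^{-2}$ over the nonzero points of $\lambda_0+\Lambda'$ with $|y|\le L$. Let $n(L)$ count the points of $\Lambda'$ with $|t|\le1$ and $|y|\le L$. Taking differences within unit intervals of $t$ shows that the part of $\mathcal M(L)$ with $|t|>\sqrt z$ is at most $Cz^{-1/2}n(2L)$. Translating by $\lambda_0$ shows that $n(2L)\le C\mathcal M(3L)$ for large $L$. Summing over $L=2^j\sqrt z$, $j\ge0$, we find that these terms total $O(z^{-1/2}\Psi_0(z))$. Hence $\Psi\sim\Psi_0$.

*Step 4: the contradiction.* Since $\Psi\not\equiv0$, (15) shows that $\mathcal G^{(m)}\not\equiv0$. By (11), $\mathcal G^{(m)}(\zeta)\sim c'\zeta^{\gamma-m}$ as $\zeta\to0$, for some $c'\ne0$ and real $\gamma$.

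If $\lambda_0\ne0$, then $|\alpha_k|/\varepsilon_k^2\to\infty$, and (15) makes $\Psi$ constant. This contradicts Step 3.

If $\lambda_0=0$, then $\Psi(z)$ is a nonzero multiple of $z^{\gamma-m}$, and $T_k^2\varepsilon_k^{2\gamma-1}$ has a finite nonzero limit. Since $T_k\to\infty$ and $\Psi(z)\to0$, we get $1/2<\gamma<m$.

Karamata's theorem for Stieltjes transforms ([2], Theorem 1.7.4) states the following. If $V$ is nondecreasing, $0<\beta<\rho$, and $\int_0^\infty(z+u)^{-\rho}dV(u)\sim cz^{\beta-\rho}$, then $V(u)$ is asymptotic to a positive multiple of $u^\beta$. Applied to $\Psi_0$, it gives

$$\mathcal M(L)\sim cL^{2\gamma-1}.\tag{16}$$

Let $t_L$ be the least $|t|$ among nonzero points of $\Lambda_\infty$ with $|y|\le2L$. Points with $|y|\le L$ have $t$-coordinates at least $t_L$ apart, so $\mathcal M(L)\le Ct_L^{-2}$. Thus $\mathcal M$ has a jump of size at least $t_L^{-2}\ge cL^{2\gamma-1}$ somewhere in $[0,2L]$. But (16) forces all its jumps in $[0,2L]$ to be $o(L^{2\gamma-1})$. □

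PROOF OF PROPOSITION 3. Drop the subscript $m$ from $K,\varepsilon,L,T,p$. All estimates below hold once $K_0$ is large.

*Step 1: a family of polynomials.* Put $J=K^{10}$ and $j_k=J+k+2Kk^2$ for $1\le k\le K$. This is a Sidon set of the type used by Erdős and Turán [9]. Indeed, $j_k-j_l$ determines $k-l$ modulo $2K$ and then, for $k\ne l$, determines $k+l$. So these nonzero differences are distinct. They are also smaller than $J$ in modulus. Consequently

$$w(x)=\tfrac12+\tfrac14\Big|1+K^{-1/2}\sum_ke^{-ij_kx}\Big|^2$$

has $\hat w(0)=1$ and $\hat w(\pm j_k)=1/(4\sqrt K)$, and all its other coefficients lie in $[0,1/(4K)]$.

Let $F$ be the Fejér kernel with $\hat F(j)=(1-|j|/K^{15})_+$. Put

$$\rho=1-\varepsilon+\frac\varepsilon{4\sqrt K},\qquad\omega=e^{2\pi i/K},\qquad\mathcal N=\{n\in\mathbb Z:L<n<K\}.$$

For $y$ in the cube $Y=[-K^{-4},K^{-4}]^{\mathcal N}$, define

$$\xi_k=\frac1K\sum_{l\in\mathcal N}\frac{y_l}l\,\omega^{-kl},\qquad\text{so that }|\xi_k|\le K^{-4}.$$

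The polynomial $(1-\varepsilon)F+\varepsilon w$ is at least $\varepsilon/2$, and its coefficient at $\pm j_k$ is $\rho+O(K^{-5})$. Replace the coefficients at $j_k$ and $-j_k$ by $\rho e^{\xi_k}$ and its conjugate. The polynomial changes by $O(K^{-3})$, so it stays positive. Let $p$ be its translate by $2\pi/K$. Since $j_k\equiv k\pmod K$,

$$\hat p(j_k)=\rho\,\omega^ke^{\xi_k},\qquad|\hat p(j)|\le1-\varepsilon+\frac\varepsilon{4K}\quad\text{for }j\notin\{0,\pm j_1,\dots,\pm j_K\}.$$

Put $\rho_*=\rho(1-\varepsilon/(8\sqrt K))$, and let $\mathcal U$ be the union of the intervals $|t\pm j_kT|\le\delta$. Write $t=jT+\tau$ with $|\tau|\le T/2$. By (12), the hypothesis on $g_{m-1}$, and $\varepsilon\le\varepsilon_{m-1}/8$,

$$|g_{m-1}(t)|\le\rho_*\ \text{ for }|t|\ge\delta,\qquad|g_m(t)|\le\rho_*\ \text{ for }|t|\ge\delta,\ t\notin\mathcal U.$$

On $\mathcal U$ we have $|g_m|\le\rho(1+2K^{-4})$. This proves (i), and (ii) holds with $t_m=j_KT$. Both hold for every $y\in Y$.

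*Step 2: the change in $e_n$.* Let $1\le n<K$. On $\delta<|t|\le T/2$, use (12) with $j=0$ and the Lipschitz properties of $\kappa$. This range contributes $O(K^CT^{-2}\rho_*^n)$ to $e_n(f_m)-e_n(f_{m-1})$.

The same bound holds for the contribution of $|t|>T/2$ to $e_n(f_{m-1})$, and for that of $\{|t|>T/2\}\setminus\mathcal U$ to $e_n(f_m)$. This follows from $|\kappa|\le CT^{-2}$ there and from the $L^1$ bounds on $g_{m-1}$ and $g_m$.

For $t=j_kT+\tau\in\mathcal U$, we have $\kappa=(JT)^{-2}(1+O(K^{-7}))$ and, by (12),

$$g_m(t)^n=\hat p(j_k)^ng_{m-1}(\tau)^n+O(K^CT^{-2}\rho^n).$$

The intervals around $-j_kT$ contribute the complex conjugates. With the real number $I_n=\int_{-\delta}^\delta g_{m-1}(\tau)^nd\tau$, we obtain

$$e_n(f_m)-e_n(f_{m-1})=\frac{2\rho^n}{(JT)^2}\Big(I_n\operatorname{Re}\sum_k\omega^{kn}e^{n\xi_k}+O(K^{-6})\Big)+O(K^CT^{-2}\rho_*^n).\tag{17}$$

The right side is $O(K^CT^{-2})$, which is at most $e^{-L}$. This proves (iii).

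*Step 3: the choice of $y$.* Let $n\in\mathcal N$. Orthogonality of the roots of unity gives

$$\sum_k\omega^{kn}e^{n\xi_k}=y_n+O(K^{-5}).$$

The laws $f_{m-1}$ are centered, supported in $[-1,1]$, and have variance close to $1/6$. Hence $|g_{m-1}(\tau)|\le e^{-c\tau^2}$ on $|\tau|\le\delta$, and Laplace's method gives $I_n\ge cn^{-1/2}\ge cK^{-1/2}$ uniformly in $m$. Also

$$(\rho_*/\rho)^n\le\exp\big(-L\varepsilon/(8\sqrt K)\big)=\exp(-K^{7/60}/8).$$

With $\gamma_n=2I_n\rho^n(JT)^{-2}$, (17) therefore becomes

$$e_n(f_m)-e_n(f_{m-1})=\gamma_n\big(y_n+O(K^{-5})\big).$$

If also $n\ge K_{m-1}$, the bound $|e_n(f_{m-1})|\le C(1-\varepsilon_{m-1}/2)^n$ gives

$$|e_n(f_{m-1})|/\gamma_n\le K^CT^2\exp(-\varepsilon_{m-1}K_{m-1}/4)=O(K^{-5}).$$

The last step holds because $\varepsilon_{m-1}K_{m-1}\asymp K^{19/25}$, while $\log T\asymp K^{2/3}$.

Define $\Phi:Y\to\mathbb R^{\mathcal N}$ by

$$\Phi_n(y)=\gamma_n^{-1}\big(e_n(f_m)-e_n(f_{m-1})1_{\{n<K_{m-1}\}}\big).$$

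This map is continuous, and $|\Phi_n(y)-y_n|\le CK^{-5}\le K^{-4}$. So $y\mapsto y-\Phi(y)$ maps $Y$ into itself. By Brouwer's theorem it has a fixed point, at which $\Phi(y)=0$. Since $L<K_{m-1}$, this is (iv). □
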